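\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\s}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\bz}{\mathbf z}
\newcommand{\ff}{\mathbf f}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
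\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Water waves on bounded measurable currents]{Steady periodic water waves on bounded measurable currents: equivalent formulations and global bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady periodic water waves whose vorticity function is the distributional derivative of an arbitrary bounded function. This includes all integrable vorticities as well as vortex sheets. For gravity, capillary-gravity, and capillary waves we determine all bifurcation points among the laminar flows. Each bifurcating continuum approaches stagnation or, only when surface tension is present, contains arbitrarily large velocities. We also prove that the velocity, stream function, and height function formulations are equivalent for bounded weak solutions that satisfy the local energy inequality. Without this inequality the equivalence fails even for H\"older continuous flows, which answers a question of Varvaruca and Zarnescu for small exponents.
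\end{abstract}

\maketitle

\section{Introduction}

We study periodic waves that travel at constant speed on a layer of ideal fluid, under the action of gravity, of surface tension, or of both. When there are no stagnation points, the vorticity is a function $\gamma$ of the stream function, and the weak form of the equations involves only a primitive $\G$ of $\gamma$. Our sole assumption on $\G$ is that it is bounded and measurable. Thus $\gamma$ may be any integrable function, or a measure describing infinitely many vortex sheets. By Bernoulli's law, no larger class is compatible with bounded velocity and pressure.

Constantin and Strauss constructed a continuum of gravity waves approaching stagnation for regular $\gamma$ \cite{CS04}, and later developed a global theory of weak solutions for H\"older continuous $\G$ \cite{CS11}. With surface tension, small waves were found for H\"older continuous $\gamma$ in \cite{W06} and for bounded $\gamma$ in \cite{AM}. Martin and Matioc \cite{MM} obtained them for $\gamma\in L_r$, $r>1$, and sufficiently short wavelengths. Stratified flows of the same regularity are treated in \cite{EKLM}, where the case $r=1$ is recorded as open. The global results with surface tension \cite{Wa14,WW} need a much more regular $\gamma$, and they admit a closed loop as one of the alternatives. On the other hand, \cite{WW} allows critical layers and overhanging profiles, which we do not consider.

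Our existence result, Theorem \ref{T:MT}, holds for all $\G\in L_\infty$, with or without surface tension. It replaces the restriction on the wavelength in \cite{MM} by a necessary and sufficient condition for bifurcation, and it includes the resonant cases. It is also global: the bifurcating continua are never compact, and for gravity waves they always approach stagnation. With surface tension we do not exclude that the velocity becomes unbounded instead.

The three usual formulations of the problem are known to be equivalent for strong solutions \cite{CS11,EKLM,MM} and for weak solutions with velocity in $C^\alpha$, $\alpha>1/3$ \cite{VZ}. Varvaruca and Zarnescu \cite{VZ} asked whether this persists for $\alpha\le1/3$. Theorem \ref{T:EQ} gives the equivalence for bounded solutions that satisfy the local energy inequality. Theorem \ref{T:CE} shows that without this inequality the answer is negative for $\alpha<1/157$. The exponents in between remain open.

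We work in a Banach algebra of functions that are regular only along the streamlines, and we reduce the problem to the surface, as was done for regular vorticity in \cite{M14}. Analyticity of the streamlines is known for $C^{1+\alpha}$ height functions \cite{CE,EM,AM} and, in the interior of the fluid, for bounded flows obeying Bernoulli's law \cite{KN}. We need uniform estimates up to the free surface, and we use Widman's hole filling argument and Angenent's parameter trick \cite{A90}. The resonant case is treated variationally, in the spirit of \cite{BBMM}. Compact continua are excluded by passing to the largest wave number, a familiar device in bifurcation with symmetry. The counterexample is built by Nash's iteration with mollification, cf. \cite{CDS}; bounded stationary Euler flows were obtained by convex integration in \cite{ChS}.

Section \ref{Sec:2} contains the formulations, the main results, and the proof of the equivalence. We study the regularity of weak solutions in Section \ref{Sec:3}, prove the existence theorem in Section \ref{Sec:4}, and construct the counterexample in Section \ref{Sec:5}.

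\section{Weak formulations of the steady water wave problem and the main results}\label{Sec:2}

Let $g\ge0$ and $\sigma\ge0$ be the constants of gravity and surface tension, with $g+\sigma>0$, and let $\s:=\R/2\pi\mathbb Z$. In a frame moving with the wave the fluid occupies
\[
\0_\eta:=\{(x,y)\in\s\times\R:0<y<\eta(x)\},
\]
where $\eta>0$ is Lipschitz and $\sigma\eta\in W^2_\infty(\s)$. We write $\bu=(u,v)$ for the velocity in this frame and $\Pi:=P-P_0+gy$, where $P$ is the pressure and $P_0$ the atmospheric pressure. On the surface $\Pi$ has to equal
\[
\Pi_\eta:=g\eta-\sigma\kappa(\eta),\qquad \kappa(\eta):=\eta''/(1+\eta'^2)^{3/2}.
\]
Suprema and infima of measurable functions are essential ones. Test functions $\phi$ are Lipschitz on the closed domain, and $\tr\phi$ is their restriction to the upper boundary.

The \emph{velocity formulation} asks for $\bu,\Pi\in L_\infty(\0_\eta)$ with $\sup u<0$ and
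\begin{subequations}\label{V}
\begin{align}
\int_{\0_\eta}\bu\cdot\nabla\phi&=0,\label{Va}\\
\int_{\0_\eta}(u\,\bu\cdot\nabla\phi+\Pi\phi_x)&=-\int_\s\Pi_\eta\eta'\tr\phi\,dx,\label{Vb}\\
\int_{\0_\eta}(v\,\bu\cdot\nabla\phi+\Pi\phi_y)&=\int_\s\Pi_\eta\tr\phi\,dx.\label{Vc}
\end{align}
\end{subequations}
In \eqref{Va} the test function is arbitrary. Everywhere else it is required to vanish on the bed. The \emph{local energy inequality} is
\begin{equation}\label{EI}
\dv(E\bu)\le0\quad\text{in }\mathcal D'(\0_\eta),\qquad E:=\Pi+|\bu|^2/2.
\end{equation}

Extending $\bu$ by zero, we see that \eqref{Va} holds exactly when $\bu=(\psi_y,-\psi_x)$ for a Lipschitz function $\psi$ which vanishes on the surface and equals a constant $-p_0$ on the bed. The \emph{stream function formulation} asks for such a $\psi$ with $\sup\psi_y<0$ and
\begin{equation}\label{SF}
\int_{\0_\eta}\Big(\psi_x\psi_y\phi_x+\Big(\G(-\psi)+\frac{\psi_y^2-\psi_x^2}2\Big)\phi_y\Big)=\int_\s\Big(\frac Q2-\Pi_\eta\Big)\tr\phi\,dx,
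\end{equation}
where $\G\in L_\infty((p_0,0))$ and $Q\in\R$. If $\G(p)=\int_0^p\gamma$, this is the weak form of $\Delta\psi=\gamma(-\psi)$ with the surface condition $|\nabla\psi|^2+2\Pi_\eta=Q$.

The map $(x,y)\mapsto(q,p):=(x,-\psi)$ is bi-Lipschitz onto $\0:=\s\times(p_0,0)$. Its inverse has the form $(q,h(q,p))$, and
\begin{equation}\label{CV}
\bu=-\frac{(1,h_q)}{h_p},\quad \p_x=\p_q-\frac{h_q}{h_p}\p_p,\quad \p_y=\frac{\p_p}{h_p},\quad \bu\cdot\nabla=-\frac{\p_q}{h_p},\quad d(x,y)=h_p\,d(q,p).
\end{equation}
The \emph{height function formulation} asks for $h\in W^1_\infty(\0)$ with $h(\cdot,p_0)=0$ and $\inf h_p>0$, such that $\eta:=\tr h$ is as above and
\begin{equation}\label{HF}
\int_\0\Big(J\phi_p-\frac{h_q}{h_p}\phi_q\Big)=\int_\s\Big(\frac Q2-\Pi_\eta\Big)\tr\phi\,dq,\qquad J:=\G+\frac{1+h_q^2}{2h_p^2}.
\end{equation}

\begin{thm}[Equivalence of the three formulations]\label{T:EQ}
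Under \eqref{CV} and the relation $\Pi=Q/2-J$, the following are equivalent:
\begin{itemize}
\item[$(i)$] the height function formulation for some $\G\in L_\infty((p_0,0))$ and $Q\in\R$;
\item[$(ii)$] the stream function formulation for some $\G\in L_\infty((p_0,0))$ and $Q\in\R$;
\item[$(iii)$] the velocity formulation together with \eqref{EI}.
\end{itemize}
For every such solution, $P$ and $v/u$ are Lipschitz, and all streamlines, including the surface, are real-analytic.

Let $r\in[1,\infty]$. If $\G\in W^1_r$, then $h,\psi\in W^2_r$ and $u_y-v_x=\G'(-\psi)$. Conversely, a solution of \eqref{V} with $u,v,P\in W^1_r$ satisfies \eqref{EI}, and $\G\in W^1_r$.
\end{thm}

\begin{proof}
When $\Pi=Q/2-J$, the formulas \eqref{CV} show that \eqref{Vc}, \eqref{SF}, and \eqref{HF} are the same identity. In particular $(i)$ and $(ii)$ are equivalent.

Assume $(iii)$. By \eqref{CV}, the inequality \eqref{EI} reads $E_q\ge0$ in $\mathcal D'(\0)$. Periodicity forces $E_q=0$. With any $Q$ and $\G:=Q/2-E$ we get $\Pi=Q/2-J$, and $(i)$ follows.

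Assume $(i)$. Then $E=Q/2-\G(p)$, so that \eqref{EI} holds with equality. It remains to check \eqref{Vb}, that is
\[
\int_\0\Big(\Big(\frac1{h_p}+\Pi h_p\Big)\phi_q-\Pi h_q\phi_p\Big)=-\int_\s\Pi_\eta\eta'\tr\phi\,dq.
\]
By Proposition \ref{P:R} below, whose proof uses only \eqref{HF}, the streamlines are analytic and $\Pi$ and $h_q=v/u$ are Lipschitz. By \eqref{HF}, $\tr\Pi=\Pi_\eta$ and $\Pi_p=-(h_q/h_p)_q$. We integrate by parts and use
\[
\Big(\frac1{h_p}+\Pi h_p\Big)_q-(\Pi h_q)_p=\Big(\frac1{h_p}\Big)_q+h_p\Pi_q+h_q\Big(\frac{h_q}{h_p}\Big)_q=h_pE_q=0.
\]

Finally, we have
\begin{equation}\label{hp}
h_p=\Big(\frac{1+h_q^2}{2(J-\G)}\Big)^{1/2},\qquad\inf(J-\G)>0.
\end{equation}
Hence $\G\in W^1_r$ implies $h\in W^2_r$, and so $\psi\in W^2_r$. The product rule then turns \eqref{SF} into $\psi_y(\Delta\psi-\G'(-\psi))=0$. Conversely, if $u,v,P\in W^1_r\cap L_\infty$, the product rule and \eqref{V} give $\dv(E\bu)=0$ and $E\in W^1_r$.
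\end{proof}

The condition \eqref{EI} cannot be omitted.

\begin{thm}[Failure of the equivalence]\label{T:CE}
Let $0<\alpha<1/157$. The velocity formulation has a solution with $\eta\equiv1$, $u,v,P\in C^\alpha(\ov\0_\eta)$, and $v\not\equiv0$, which is a uniform stream near the bed and near the surface. Its stream function does not solve \eqref{SF} for any $\G$ and $Q$.
\end{thm}

We now fix $p_0<0$ and $\G\in L_\infty((p_0,0))$, and we put $\G_M:=\sup\G$. Let $\cS\subset W^1_\infty(\0)$ be the set of all solutions of the height function formulation, with arbitrary $Q$. For a solution that is independent of $q$, the function $J$ is constant. These \emph{laminar flows} are therefore
\[
H(p;\lambda):=\int_{p_0}^p\frac{ds}{a(\lambda;s)},\qquad a(\lambda;\cdot):=\sqrt{\lambda-2\G},\qquad\lambda>2\G_M.
\]
For $\lambda\ge2\G_M$ and $\mu\ge0$ we define
\begin{equation}\label{D}
D(\lambda,\mu):=\inf\Big\{\int_{p_0}^0(a^3f'^2+\mu af^2)\,dp: f\in H^1((p_0,0)),\ f(p_0)=0,\ f(0)=1\Big\}
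\end{equation}
and
\[
\cI:=\{n\ge1:D(2\G_M,n^2)<g+\sigma n^2\}.
\]
By Lemma \ref{L:D}, the equation $D(\lambda,n^2)=g+\sigma n^2$ has a solution $\lambda>2\G_M$ if and only if $n\in\cI$. This solution is unique and is denoted by $\lambda_n$. We call $n\in\cI$ \emph{resonant} if $\lambda_n=\lambda_m$ for some $m\in\cI$ that is a proper multiple of $n$.

\begin{thm}[Existence result]\label{T:MT}
Let $g,\sigma\ge0$, $g+\sigma>0$, $p_0<0$, and $\G\in L_\infty((p_0,0))$.
\begin{itemize}
\item[$(i)$] The flow $H(\cdot;\lambda)$ is a limit of non-laminar solutions if and only if $\lambda=\lambda_n$ for some $n\in\cI$.
\item[$(ii)$] For each $n\in\cI$, a real-analytic curve in $\cS$ starts at $H(\cdot;\lambda_n)$ whose other points are even in $q$ and have minimal period $2\pi/n$. If $n$ is not resonant, these waves have one crest and one trough per period.
\item[$(iii)$] For $n\in\cI$, consider the closure in $\cS$ of the set of non-laminar, even, $2\pi/n$-periodic solutions. Let $\cK_n$ be its connected component containing $H(\cdot;\lambda_n)$. Then $\cK_n$ contains a sequence along which
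\[
\sup u\to0\qquad\text{or}\qquad\sup|\bu|\to\infty.
\]
\item[$(iv)$] If $\sigma=0$, then $\cK_n$ contains a sequence along which $\sup u\to0$. Every element of $\cK_n$ other than $H(\cdot;\lambda_n)$ has a profile that is strictly monotone on $[0,\pi/n]$.
\end{itemize}
\end{thm}

\begin{rem}
If $\sigma>0$, then $\cI$ contains all large integers, by Lemma \ref{L:D}. The Wronskian used in \cite{MM} is a positive multiple of $D(\lambda,\mu)-g-\sigma\mu$, and only values of $\lambda$ with $D(\lambda,0)>g$ are used there. Since $D$ is concave in $\mu$, all wave numbers obtained in \cite{MM} are non-resonant elements of $\cI$.

Taking $f$ linear in \eqref{D}, with $\delta:=2(\sup\G-\inf\G)$, we see that $n\in\cI$ whenever
\[
\delta^{3/2}/|p_0|+n^2\delta^{1/2}|p_0|/3<g+\sigma n^2.
\]
Some restriction on $n$ is unavoidable. Let $\G=0$ on $(p_0,p_0/2)$ and $\G=-L$ on $(p_0/2,0)$, with $L\ge1$. Then $D(0,1)\ge c\sqrt L$ with $c=c(p_0)>0$. For large $L$ we get $1\notin\cI$, and even $\cI=\emptyset$ if $\sigma=0$.
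\end{rem}

\section{Regularity of weak solutions for the height function formulation}\label{Sec:3}

The function $W(\xi):=(1+\xi_1^2)/(2\xi_2)$ is strictly convex on $\{\xi_2>0\}$, because
\begin{equation}\label{W}
W''(\xi)z\cdot z=\frac1{\xi_2}\Big(z_1-\frac{\xi_1}{\xi_2}z_2\Big)^2+\frac{z_2^2}{\xi_2^3}.
\end{equation}
Set $\ff(h):=W'(\nabla h)-(0,\G)=(h_q/h_p,-J)$. Then \eqref{HF} states that $\dv\ff(h)=0$ and that $\ff(h)$ has the normal trace $\Pi_\eta-Q/2$ on $p=0$.

We write $\|\cdot\|_r$ for the norm of $L_r(\0)$ and introduce the Banach spaces
\begin{align*}
\cA&:=\{f\in L_\infty(\0):f_{qq}\in L_2(\0)\},&\|f\|_\cA&:=\|f\|_\infty+\|f_{qq}\|_2,\\
X&:=\{w\in W^1_\infty(\0):\nabla w\in\cA^2,\ w(\cdot,p_0)=0\},&\|w\|_X&:=\|\nabla w\|_\cA.
\end{align*}
We also set $Z:=H^{5/2}(\s)$ if $\sigma=0$ and $Z:=H^{7/2}(\s)$ if $\sigma>0$. Integration by parts in $q$ gives
\begin{equation}\label{GN}
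\|f_q\|_4^2\le3\|f\|_\infty\|f_{qq}\|_2.
\end{equation}
Hence $\cA$ is a Banach algebra in which functions with positive infimum are invertible. Since $\G\in\cA$, the map $\ff$ is real-analytic from $\mathcal O:=\{h\in X:\inf h_p>0\}$ to $\cA^2$.

If $w\in X$, then $w_{qq}\in H^1(\0)$, so $\tr w\in H^{5/2}(\s)$. If $\bj\in\cA^2$ is divergence free, then $j_2,\p_qj_2\in H^1(\0)$, so $\tr j_2\in H^{3/2}(\s)$. Both trace maps are bounded.

For $M\ge1$ let $\cS_M:=\{h\in\cS:|\nabla h|\le M,\ h_p\ge1/M\}$.

\begin{lemma}\label{L:A}
Given $M$, there are $\beta,C>0$ such that all $h\in\cS_M$ satisfy
\[
|Q|+\|h_q\|_{C^\beta(\ov\0)}+\|J\|_{C^\beta(\ov\0)}+\|h\|_X+\|\eta\|_Z\le C.
\]
\end{lemma}

\begin{proof}
Testing \eqref{HF} with $\varphi(q)(1+p/\e)_+$ and letting $\e\to0$ gives $|Q/2-\Pi_\eta|\le\|J\|_\infty$. As $\kappa(\eta)$ has mean zero, $|Q|+\sigma|\eta''|\le C$. In what follows $\Delta_sf:=f(q+s,p)-f(q,p)$, $s>0$.

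\emph{Step 1.} The function $w:=\Delta_sh/s$ satisfies $|w|\le M$ and $\dv(A_s\nabla w)=0$, where
\[
A_s:=\int_0^1W''(\nabla h+t\Delta_s\nabla h)\,dt
\]
is uniformly elliptic. Moreover $w=0$ on $p=p_0$. On $p=0$, the conormal derivative of $w$ is $gw$ if $\sigma=0$, while $\tr w$ is uniformly Lipschitz if $\sigma>0$.

Consider small concentric discs $B_r\subset B_{2r}$ which are either contained in $\0$ or centered on $\p\0$. Let $T:=\0\cap B_{2r}\setminus B_r$ and $e(r):=\int_{\0\cap B_r}|\nabla w|^2$. Put $\ell:=0$ if the center lies on $p=p_0$, and $\ell:=w(q,0)$ if it lies on $p=0$ and $\sigma>0$. In the other cases let $\ell$ be the mean of $w$ over $T$. Testing with $\chi^2(w-\ell)$, where $\chi$ is a cutoff between $B_r$ and $B_{2r}$, we find
\[
e(r)\le Cr^{-2}\int_T|w-\ell|^2+Cr.
\]
Thus $e(r)\le C$, and Poincar\'e's inequality on $T$ gives $e(r)\le C(e(2r)-e(r))+Cr$. Therefore $e(r)\le\theta e(2r)+Cr$ with $\theta<1$. Iterating, and combining interior with boundary discs, we obtain $e(r)\le Cr^{2\beta}$ for some $\beta>0$ and all centers in $\ov\0$.

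Letting $s\to0$, we get the same bound for $\nabla h_q$. It also holds for $\nabla J$, because $\dv\ff=0$ yields
\begin{equation}\label{CJ}
\nabla J=(-j_2,j_1),\qquad\text{where }\bj:=\p_q\ff(h)=W''(\nabla h)\nabla h_q.
\end{equation}
By Morrey's Dirichlet growth theorem, $h_q$ and $J$ are bounded in $C^\beta(\ov\0)\cap H^1(\0)$. Now \eqref{hp} implies
\begin{equation}\label{Ho}
\|\Delta_s\nabla h\|_\infty\le Cs^\beta.
\end{equation}

\emph{Step 2.} Let $z:=\Delta_s^2h$ and $\varrho(s):=s+\|\Delta_s\nabla h\|_4$. By Taylor's formula, the divergence free field $\Delta_s^2\ff(h)$ equals $A\nabla z+\bb$, where $A:=W''(\nabla h(q+s,p))$ and $\|\bb\|_2\le C\varrho(s)^2$.

If $\sigma=0$, testing with $z$ produces the boundary term
\[
g\int_\s(\tr z)^2\le2g\|z\|_2\|z_p\|_2\le Cs^2\|\nabla z\|_2,
\]
where we used $\|h_{qq}\|_2\le C$. If $\sigma>0$, the identity $\tr J=Q/2-\Pi_\eta$ bounds $\kappa(\eta)$ in $H^{1/2}$, hence $\eta$ in $H^{5/2}$. Then $\|\tr z\|_{H^{1/2}}\le Cs^2$, and we use the energy estimate for the Dirichlet problem. In both cases
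\begin{equation}\label{D2}
\|\Delta_s^2\nabla h\|_2\le C\varrho(s)^2.
\end{equation}
Interpolating between \eqref{Ho} and \eqref{D2} gives $\|\Delta_s^2\nabla h\|_4\le Cs^{\beta/2}\varrho(s)$. Since $2\Delta_s=\Delta_{2s}-\Delta_s^2$, it follows that
\[
(1-Cs^{\beta/2})\frac{\varrho(s)}s\le\frac{\varrho(2s)}{2s}.
\]
The numbers $2^{-k\beta/2}$ are summable, so $\varrho(s)\le Cs$ for $s=2^{-k}$. By \eqref{D2}, $\|\nabla h_{qq}\|_2\le C$.

Thus $h$ is bounded in $X$, $\eta$ in $H^{5/2}$, and $\tr J$ in $H^{3/2}$. If $\sigma>0$, the identity $\tr J=Q/2-\Pi_\eta$ now bounds $\eta$ in $H^{7/2}$.
\end{proof}

We next solve the linearized equation in $X$.

\begin{lemma}\label{L:L}
Let $A\in\cA^{2\times2}$ be symmetric with $A\ge\nu I$ and $\|A\|_\cA\le1/\nu$, and let $\bb\in\cA^2$. Write $\bj:=A\nabla w+\bb$. The equation $\dv\bj=0$ has a unique solution $w\in X$ under either of the conditions
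\[
\tr w=\zeta\in H^{5/2}(\s),\qquad\tr j_2=\zeta\in H^{3/2}(\s).
\]
It satisfies $\|w\|_X\le C(\nu)K$, where $K:=\|\bb\|_\cA+\|\zeta\|$ with the respective norm of $\zeta$.
\end{lemma}

\begin{proof}
Estimating $\sup_p\|f(\cdot,p)\|_{H^1(\s)}$, we find
\begin{equation}\label{Int}
\|f\|_\infty^2\le C\|f\|_{H^1(\0)}\big(\|f\|_{H^1(\0)}+\|f_{qp}\|_2\big).
\end{equation}
Let $w\in X$ be a solution and set $N:=K+\|w\|_X$. The energy estimate gives $\|\nabla w\|_2+\|\bj\|_2\le CK$. Hence $\|\nabla w_q\|_2+\|\bj_q\|_2\le C(KN)^{1/2}$.

Since $\p_pj_2=-\p_qj_1$, we can apply \eqref{Int} to both $w_q$ and $j_2$. As $w_p=(j_2-b_2-A_{21}w_q)/A_{22}$, we get $\|\nabla w\|_\infty\le CK^{1/4}N^{3/4}$. By \eqref{GN},
\[
\|\bj_{qq}-A\nabla w_{qq}\|_2=\|2A_q\nabla w_q+A_{qq}\nabla w+\bb_{qq}\|_2\le CK^{1/8}N^{7/8}.
\]
The function $w_{qq}\in H^1(\0)$ solves $\dv\bj_{qq}=0$ with boundary datum $\zeta''$ in $H^{1/2}$, respectively $H^{-1/2}$. The energy estimate gives $\|\nabla w_{qq}\|_2\le CK^{1/8}N^{7/8}$. Altogether $N\le CK^{1/8}N^{7/8}$, which proves the bound and the uniqueness.

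For $A=I$, the Lax--Milgram solution satisfies $w_{qq}\in H^1(\0)$, by taking difference quotients in $q$. It belongs to $X$ by \eqref{Int}. The general case follows by the method of continuity along $A_t:=(1-t)I+tA$, the term $(A_t-A_{t_0})\nabla w$ being absorbed in $\bb$.
\end{proof}

Let $U\subset H^{5/2}(\s)$ be the set of traces of those $h\in\mathcal O$ that solve $\dv\ff(h)=0$.

\begin{lemma}\label{L:DN}
The set $U$ is open. Each $\eta\in U$ is the trace of exactly one such solution $h[\eta]$. The maps $\eta\mapsto h[\eta]\in X$ and
\[
\cN:U\to H^{3/2}(\s),\qquad\cN(\eta):=\tr f_2(h[\eta]),
\]
are real-analytic and commute with translations and reflections in $q$. With respect to the $L_2(\s)$ product, $\cN$ is strictly monotone and $\cN'(\eta)$ is positive. Moreover, $\cN'(\eta):H^{5/2}\to H^{3/2}$ is an isomorphism.
\end{lemma}

\begin{proof}
For two different solutions $h,\wt h$, the convexity of $W$ gives
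\[
\int_\s\tr\big(f_2(h)-f_2(\wt h)\big)\tr(h-\wt h)=\int_\0\big(W'(\nabla h)-W'(\nabla\wt h)\big)\cdot\nabla(h-\wt h)>0.
\]
This proves uniqueness and monotonicity, and uniqueness implies the symmetries.

We give $\dv\cA^2$ the quotient norm. By Lemma \ref{L:L}, the analytic map $h\mapsto(\dv\ff(h),\tr h)\in\dv\cA^2\times H^{5/2}$ has an invertible derivative. The inverse function theorem yields openness and analyticity.

Finally, $\cN'(\eta)\zeta=\tr(A\nabla w)_2$, where $A=W''(\nabla h[\eta])$, $\dv(A\nabla w)=0$, and $\tr w=\zeta$. This operator is positive, and it is invertible by the second case of Lemma \ref{L:L}.
\end{proof}

In particular, a solution with a flat surface is laminar. By Lemmas \ref{L:A} and \ref{L:DN}, the map $h\mapsto\tr h$ identifies $\cS$ with the set of all $\eta\in U\cap Z$ for which
\begin{equation}\label{G}
\cG(\eta):=\cN(\eta)-g\eta+\sigma\kappa(\eta)\quad\text{is constant,}
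\end{equation}
the constant being $-Q/2$. The map $\cG:U\cap Z\to H^{3/2}(\s)$ is analytic. Its derivative is Fredholm of index zero. Indeed, it is a compact perturbation of $\cN'(\eta)$ if $\sigma=0$, and of $\sigma(1+\eta'^2)^{-3/2}(\p_q^2-1)$ if $\sigma>0$.

\begin{prop}\label{P:R}
If $h\in\cS$, then $h_q$ and $J$ are Lipschitz and $h(\cdot,p)$ is real-analytic for every $p$. The map $h\mapsto\tr h$ is a homeomorphism of $\cS$ onto its image in $Z$, and each $\cS_M$ is compact.
\end{prop}

\begin{proof}
Let $\tau_s$ be the translation by $s$ in $q$, and let $P_k$ be the projection onto the Fourier modes of order at most $k$. For large $k$, $P_k$ is injective on the kernel of $\cG'(\eta)$. Then $(\cG'(\eta),P_k)$ is an injective Fredholm operator and has a bounded left inverse $L$. So $L\circ(\cG,P_k)$ is an analytic diffeomorphism near $\eta$. It maps $\tau_s\eta$ to $L(-Q/2,\tau_sP_k\eta)$, which is analytic in $s$.

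Since $\tau_s\eta\to\eta$ in $Z$ as $s\to0$, the map $s\mapsto\tau_sh=h[\tau_s\eta]\in X$ is analytic near $0$. Thus the streamlines are analytic and $h_q\in X$. By \eqref{CJ}, $J$ is Lipschitz.

Now let $h\in\cS_M$. We apply Lemma \ref{L:L} to $w=h_q$ and $A=W''(\nabla h)$. We use the condition $\tr j_2=g\eta'$ if $\sigma=0$, and $\tr w=\eta'$ if $\sigma>0$. Lemma \ref{L:A} then gives $\|h_q\|_X\le C$. This bounds $\eta'$ in $H^{5/2}$ and $\tr J_q$ in $H^{3/2}$. Using $\tr J=Q/2-\Pi_\eta$ if $\sigma>0$, we see that $\eta'$ is bounded in $Z$.

Hence every sequence in $\cS_M$ has a subsequence along which $\eta$ converges in $Z$, $Q$ converges, and $h_q$ and $J$ converge uniformly. By \eqref{hp} it converges in $W^1_\infty(\0)$, and the limit belongs to $\cS_M$. Every convergent sequence in $\cS$ lies in some $\cS_M$, and $\eta\mapsto h[\eta]$ is continuous. The claim on the topologies follows.
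\end{proof}

\section{Bifurcation from the laminar flows}\label{Sec:4}

The depth $d(\lambda):=H(0;\lambda)$ is analytic with $d'<0$, and the constants in $U$ are exactly the numbers $d(\lambda)$. At a laminar flow $W''(\nabla H)=\operatorname{diag}(a,a^3)$. Separation of variables shows that $\cN'(d(\lambda))$ multiplies $\cos kq$ and $\sin kq$ by $D(\lambda,k^2)$. So $\cG'(d)$ is the Fourier multiplier with symbol
\[
\ell_k(d):=D(\lambda,k^2)-g-\sigma k^2,\qquad d=d(\lambda).
\]
In particular $D(\cdot,k^2)$ is analytic on $(2\G_M,\infty)$.

\begin{lemma}\label{L:D}
Let $\lambda>2\G_M$ and $k\ge1$.
\begin{itemize}
\item[$(i)$] We have $\p_\lambda D(\lambda,k^2)>0$, and $D(\cdot,k^2)$ maps $(2\G_M,\infty)$ onto $(D(2\G_M,k^2),\infty)$.
\item[$(ii)$] The function $D(\lambda,\cdot)$ is strictly increasing and strictly concave.
\item[$(iii)$] We have $ck\le D(\lambda,k^2)\le Ck$, with $c,C>0$ locally uniform in $\lambda$.
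\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda>2\G_M$ the infimum in \eqref{D} is attained, and every competitor satisfies $\int f'^2\ge1/|p_0|$. Inserting the minimizer for $\lambda'>\lambda$ into the problem for $\lambda$ gives
\[
D(\lambda',\mu)-D(\lambda,\mu)\ge c(\lambda'-\lambda)
\]
with $c=c(\lambda)>0$. Also $D\ge(\lambda-2\G_M)^{3/2}/|p_0|$. The limit as $\lambda\searrow2\G_M$ is obtained by exchanging two infima. This proves $(i)$.

The function $D(\lambda,\cdot)$ is a minimum of strictly increasing affine functions. If it were affine on an interval, one minimizer would solve $(a^3f')'=\mu af$ for two values of $\mu$, which is impossible. This proves $(ii)$.

The lower bound in $(iii)$ follows from $a^3f'^2+k^2af^2\ge2k(\inf a)^2|ff'|$. For the upper bound we take $f=(1+kp)_+$ when $k\ge1/|p_0|$.
\end{proof}

Let $Z_n\subset Z$ and $Y_n\subset H^{3/2}(\s)$ be the subspaces of even, $2\pi/n$-periodic functions of mean zero, and let $\mathbb P$ subtract the mean. By \eqref{G}, the even $2\pi/n$-periodic solutions are the zeros of
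\[
F:\cV_n:=\{(d,\zeta)\in\R\times Z_n:d+\zeta\in U\}\to Y_n,\qquad F(d,\zeta):=\mathbb P\cG(d+\zeta).
\]
The laminar flows are the points with $\zeta=0$. By the implicit function theorem, $(d,0)$ can be a bifurcation point only if $\ell_k(d)=0$ for some multiple $k\ge n$ of $n$.

\begin{lemma}\label{L:loc}
Let $n\in\cI$ and $d_n:=d(\lambda_n)$. There is an analytic arc of zeros of $F$, starting at $(d_n,0)$, along which the coefficient of $\cos nq$ in $\zeta$ is positive. If $n$ is not resonant, then $\zeta=s\cos nq+O(s^2)$ in $Z$ along the arc.
\end{lemma}

\begin{proof}
If $n$ is not resonant, the kernel of $\p_\zeta F(d_n,0)$ is spanned by $\cos nq$, and $\ell_n'<0$ is the transversality condition. The theorem of Crandall and Rabinowitz \cite{CR} applies.

Let $n$ be resonant. By Lemma \ref{L:D}$(ii)$, the kernel is spanned by $\cos nq$ and $\cos mq$ for one multiple $m$ of $n$. The operator $\cG$ is the $L_2$-gradient of
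\[
\mathcal E(\eta):=\int_\0\big(W(\nabla h[\eta])-\G\,\p_ph[\eta]\big)-\int_\s\Big(\frac g2\eta^2+\sigma\sqrt{1+\eta'^2}\Big).
\]
The Lyapunov--Schmidt reduction gives $\zeta(d,x)=x_1\cos nq+x_2\cos mq+\zeta^\perp(d,x)$, with $\zeta^\perp$ orthogonal to the kernel. It reduces $F=0$ to $\nabla_x\Psi=0$, where
\[
\Psi(d,x):=\mathcal E(d+\zeta(d,x))-\mathcal E(d)=\frac\pi2\big(\ell_n(d)x_1^2+\ell_m(d)x_2^2\big)+O(|x|^3)
\]
is analytic. For $x_1=0$, uniqueness in the reduction gives $\zeta(d,x)\in Z_m$. Translation by $\pi/m$ then shows that $\Psi(d,0,\cdot)$ is even.

Write $x=r(\cos\theta,\sin\theta)$. Since $\ell_n',\ell_m'<0$, the implicit function theorem solves the system
\[
\Psi_r/r=0,\qquad r\,(-\Psi_d/r^2)^{1/2}=\e
\]
uniquely for $(d,r)$ near $(d_n,0)$, for all $\theta$ and all small $\e>0$. Along the resulting curve, the function $\Psi+\e^2d$ has the derivative $\Psi_\theta$ with respect to $\theta$. By the evenness above, it takes the same value at $\theta=\pm\pi/2$. Rolle's theorem gives a point with $\nabla_x\Psi=0$ and $x_1>0$.

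So $(d_n,0)$ lies in the closure of the semianalytic set $\{\nabla_x\Psi=0,\ x_1>0\}$. By the curve selection lemma \cite{Lo}, it is the endpoint of an analytic arc in this set.
\end{proof}

We use the following form of Rabinowitz's theorem \cite{R71}, see also \cite[Section II.3]{Ki}. Let $Y$ be a Banach space, $\cV\subset\R\times Y$ open, and $K\in C^1(\cV,Y)$ locally compact with $K(d,0)=0$. Suppose that the Leray--Schauder index of $I+K(d,\cdot)$ at $0$ changes as $d$ crosses $d_*$. Then the component of $(d_*,0)$ in the closure of the nontrivial zeros of $I+K$ is not compact, or it contains a point $(d,0)$ with $d\ne d_*$.

\begin{lemma}\label{L:glob}
If $m\in\cI$ is not resonant and $\cK_m$ is compact, then $\cK_m$ contains a laminar flow other than $H(\cdot;\lambda_m)$.
\end{lemma}

\begin{proof}
On $\cV_m$ we set $F_0(d,\zeta):=\sigma\kappa(\zeta)$ if $\sigma>0$, and $F_0(d,\zeta):=\mathbb P\cN(d+\zeta)$ if $\sigma=0$. In both cases $F_0(d,0)=0$, and $F_0(d,\cdot)$ is injective by strict monotonicity.

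The derivative $\p_\zeta F_0:Z_m\to Y_m$ is invertible. For $\sigma>0$ it has the form $\p_q(b\,\p_q)$ with $b>0$. For $\sigma=0$ it is Fredholm of index zero and positive, by Lemma \ref{L:DN}. Hence $(d,\zeta)\mapsto(d,\chi):=(d,F_0(d,\zeta))$ is a diffeomorphism onto an open subset of $\R\times Y_m$.

In the new variables $F=\chi+K(d,\chi)$, where $K=-g\zeta$ if $\sigma=0$ and $K=\mathbb P\cN(d+\zeta)-g\zeta$ if $\sigma>0$. The map $K$ is locally compact, because the embeddings $H^{7/2}\subset H^{5/2}\subset H^{3/2}$ are compact.

The eigenvalues of $I+\p_\chi K(d,0)$ are $\ell_k/D(\lambda,k^2)$ if $\sigma=0$, and $-\ell_k/(\sigma k^2)$ if $\sigma>0$, where $k=m,2m,\dots$. Exactly one of them vanishes at $d(\lambda_m)$, and it changes sign there. So the index changes, and the claim follows from Rabinowitz's theorem and Proposition \ref{P:R}.
\end{proof}

The next two lemmas concern gravity waves. For these, $w:=h_q$ and $A:=W''(\nabla h)$ satisfy
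\begin{equation}\label{St}
\int_\0A\nabla w\cdot\nabla\phi=g\int_\s\tr(w\phi)\qquad\text{for all $\phi\in H^1(\0)$ with $\phi(\cdot,p_0)=0$.}
\end{equation}

\begin{lemma}\label{L:vel}
Let $\sigma=0$. Given $M$, there is $C$ such that every non-laminar $h\in\cS$ with $h_p\le M$ satisfies $|\bu|\le C$.
\end{lemma}

\begin{proof}
Let $k:=\max\tr J$ and $\phi:=(J-k)_+$. Then $\phi=0$ on $p=0$ and $w=0$ on $p=p_0$. By \eqref{CJ},
\[
0=\int_\0(\phi_pw_q-\phi_qw_p)=\int_{\{J>k\}}A\nabla w\cdot\nabla w.
\]
Hence $\nabla J=0$ almost everywhere on $\{J>k\}$, and so $J\le k$. In the same way $J\ge\min\tr J$. We have $\tr J=Q/2-g\eta$, $0<\eta\le M|p_0|$, and $|\bu|^2=2J-2\G$. Therefore
\[
\big||\bu|^2-Q\big|\le C_1:=2gM|p_0|+2\|\G\|_\infty.
\]
It remains to bound $Q$, and we may assume that $Q>C_1$.

We test \eqref{St} with the flow angle $\vartheta:=\arctan w$. By \eqref{W},
\[
A\nabla w\cdot\nabla\vartheta\ge\frac{w_p^2}{(1+w^2)h_p^3}=\frac{|\bu|^2}{h_p}\vartheta_p^2\ge\frac{Q-C_1}M\vartheta_p^2.
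\]
Also $w\vartheta\le\sqrt{1+w^2}\,\vartheta^2$ and $\sqrt{1+w^2}=|\bu|h_p\le M\sqrt{Q+C_1}$. Since $\int_\s\tr\vartheta^2\le|p_0|\,\|\vartheta_p\|_2^2$ and $\vartheta_p\not\equiv0$, we conclude that
\[
Q-C_1\le gM^2|p_0|\sqrt{Q+C_1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:nod}
Let $\sigma=0$ and $n\in\cI$. Every $h\in\cK_n$ other than $H(\cdot;\lambda_n)$ has a profile that is strictly monotone on $[0,\pi/n]$.
\end{lemma}

\begin{proof}
Let $R:=(0,\pi/n)\times(p_0,0)$. Consider the quotient
\[
\int_RA\nabla\phi\cdot\nabla\phi\Big/\int_0^{\pi/n}(\tr\phi)^2
\]
for $\phi\in H^1(R)$ vanishing on the bottom and on the vertical sides. Its min--max eigenvalues $\nu_1(h)\le\nu_2(h)\le\dots$ depend continuously on $h\in\cS$. If $\phi$ is a minimizer, so is $|\phi|$. By Harnack's inequality $\phi$ has no zeros in $R$, and thus $\nu_1<\nu_2$. For laminar flows, $\nu_j=D(\lambda,j^2n^2)$.

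If $h$ is non-laminar, even, and $2\pi/n$-periodic, \eqref{St} shows that $h_q$ is an eigenfunction with eigenvalue $g$. By continuity, the disjoint closed sets $\{\nu_1=g\}$ and $\{\nu_2\le g\}$ cover $\cK_n$. The first one contains $H(\cdot;\lambda_n)$, so $\nu_1=g$ on all of $\cK_n$.

Consequently $\cK_n$ contains no other laminar flow, and for its non-laminar elements $h_q$ has one sign in $R$. The profile is monotone on $[0,\pi/n]$, analytic, and not constant, hence strictly monotone.
\end{proof}

We can now prove the existence theorem.

\begin{proof}[Proof of Theorem \ref{T:MT}]
If $\lambda$ is none of the $\lambda_n$, then $\ell_k(d(\lambda))\ne0$ for all $k\ge1$. We apply the implicit function theorem to $\mathbb P\cG$ on the space of all functions in $Z$ of mean zero. Together with Proposition \ref{P:R}, it shows that all solutions near $H(\cdot;\lambda)$ are laminar.

The rest of $(i)$ and the curves in $(ii)$ are given by Lemma \ref{L:loc}. The minimal period is $2\pi/n$ because the coefficient of $\cos nq$ does not vanish. In the non-resonant case there is one crest per period. This follows from the expansion of $\zeta$ in $Z\subset C^2(\s)$ if $\sigma>0$, and from Lemma \ref{L:nod} if $\sigma=0$.

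Suppose that $(iii)$ fails. Then $h_p$ and $|\bu|$ are bounded on $\cK_n$. Since $1/h_p\le|\bu|$ and $|h_q|\le|\bu|h_p$, we have $\cK_n\subset\cS_M$ for some $M$. So $\cK_n$ is compact. Let
\[
\mathcal M:=\{k\in\cI:\ n\text{ divides }k\text{ and }H(\cdot;\lambda_k)\in\cK_n\}.
\]
This set contains $n$. For $k\in\mathcal M$, the numbers $\lambda_k$ lie in a compact subset of $(2\G_M,\infty)$. Lemma \ref{L:D}$(iii)$ gives $ck\le g+\sigma k^2\le Ck$, so $\mathcal M$ is finite.

Let $m:=\max\mathcal M$. By maximality, $m$ is not resonant. Moreover $\cK_m\subset\cK_n$, so $\cK_m$ is compact. By Lemma \ref{L:glob}, $\cK_m$ contains a laminar flow $H(\cdot;\lambda)$ with $\lambda\ne\lambda_m$. This flow is a bifurcation point in $\cV_m$, hence $\lambda=\lambda_k$ for a proper multiple $k$ of $m$. Then $k\in\mathcal M$, a contradiction.

Finally, let $\sigma=0$. If $h_p$ were bounded on $\cK_n$, so would be $|\bu|$, by Lemma \ref{L:vel}. This contradicts $(iii)$. Together with Lemma \ref{L:nod}, this proves $(iv)$.
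\end{proof}

\section{H\"older continuous flows without a vorticity function}\label{Sec:5}

In this section we prove Theorem \ref{T:CE}; the notation is independent of Sections \ref{Sec:3} and \ref{Sec:4}. We work on $\s\times\R$ and write $\p:=\p_x+i\p_y$. Suppose that real functions $\psi\in C^1$ and $\varphi\in C^2$ satisfy
\begin{equation}\label{Airy}
(\p\psi)^2=\p^2\varphi.
\end{equation}
Then $\nabla^2\varphi-\nabla\psi\otimes\nabla\psi=\Pi I$, where $\Pi:=(\Delta\varphi-|\nabla\psi|^2)/2$. For $\bu:=(\psi_y,-\psi_x)$ we get
\[
\bu\otimes\bu+\Pi I=\Delta\varphi\,I-\nabla^2\varphi.
\]
The right-hand side is divergence free, so $(\bu,\Pi)$ is a weak solution of the steady Euler equations.

To a smooth pair $(\psi,\varphi)$ we associate
\[
\bz=(z,w):=(\p\psi,\p^2\varphi),\qquad m(\bz):=w/z^2,\qquad\Lambda:=1+\|\nabla^2\psi\|_\infty+\|\nabla^3\varphi\|_\infty.
\]
Thus \eqref{Airy} means $m=1$. All values of $\bz$ will lie in a fixed small ball around $(-i,-1)$, and the constants $C$ below depend only on this ball. We fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

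All corrections have the following form. Given a small $\e>0$, let a bar denote mollification at the scale $c\e/\Lambda$. The constant $c$ is so small that the functions $r(\bz)$ and $\rho(\bz)$ defined below change by less than $\e$ when $\bz$ is replaced by $\ov\bz$. Let $\theta$ be one of $x+y$, $x-y$, $\ov\psi$. Let $a(\bz,t)$ and $b(\bz,t)$ be real, smooth, and $2\pi$-periodic in $t$ with mean zero. We assume that their derivatives up to order three are bounded by $C\e^{-k}$, where $k$ is the number of derivatives in $\bz$. With $N:=\lceil\Lambda/\e^2\rceil$ we set
\[
\wt\psi:=\psi+N^{-1}a(\ov\bz,N\theta),\qquad\wt\varphi:=\varphi+N^{-2}b(\ov\bz,N\theta).
\]
We have $|\nabla^k\ov\bz|+|\nabla^{k+1}\theta|\le C\e(\Lambda/\e)^k$ for $1\le k\le3$. So each derivative that falls on $\ov\bz$ or on $\nabla\theta$ costs at most $C\e N$. It follows that
\begin{equation}\label{Osc}
\begin{gathered}
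\nabla\wt\psi=\nabla\ov\psi+a_t\nabla\theta+O(\e),\qquad\nabla^2\wt\varphi=\nabla^2\ov\varphi+b_{tt}\nabla\theta\otimes\nabla\theta+O(\e),\\
\wt\Lambda\le C\Lambda/\e^2,\qquad|\wt\psi-\psi|+|\wt\varphi-\varphi|\le C\e^2.
\end{gathered}
\end{equation}
Oscillations oblique to the flow remove the imaginary part of $m$.

\begin{lemma}\label{L:Im}
Two corrections produce a pair with $|\im m|\le C\e$. They change nothing near points where $m$ is real, and they change $\nabla\psi$ and $\nabla^2\varphi$ by at most $C(\|\im m\|_\infty+\e)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\theta=x\pm y$ and $\xi:=\p\theta=1\pm i$. We define real smooth functions $s,\tau,\mu,r$ of $\bz$ by
\[
z/\xi=s+i\tau,\qquad w/\xi^2=\mu(s+i\tau)^2+r.
\]
This is possible because $|s|$ and $|\tau|$ are close to $1/2$. Then $\mu$ is close to $1$ and $m=\mu+r\xi^2/z^2$. As $\xi^2/z^2$ is close to $\mp2i$, the quantity $\pm\im m$ is comparable to $-r$.

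For $r<0$ define $A_0>0$ by $\mu\tau^2((1-A_0^2)^{-1/2}-1)=-r$. Then $A_0$ is $\sqrt{-r}$ times a smooth function. Let $A:=\chi(-r/\e)A_0$, extended by zero, and
\[
a_t:=sA\cos t,\qquad b_{tt}:=\mu s^2A\cos t-\mu\tau^2\Big(\frac1{1+A\cos t}-\frac1{\sqrt{1-A^2}}\Big).
\]
Both functions have mean zero in $t$ and obey the required bounds. A direct computation gives
\[
\frac w{\xi^2}+b_{tt}=\frac\mu{1+A\cos t}\Big(\frac z\xi+a_t\Big)^2+\wt r,\qquad\wt r:=r+\mu\tau^2\Big(\frac1{\sqrt{1-A^2}}-1\Big).
\]
Moreover $-2\e\le\wt r\le0$ whenever $r\le-\e$.

At points where $r(\ov\bz)\le-\e$, the old value of $m$ is not real, and by \eqref{Osc} the new one satisfies $|\im m|\le C\e$. Near all other points nothing changes, and at those points $\pm\im m\le C\e$ holds already. We use the two signs one after the other. The size of the change follows from $A\le C|r|^{1/2}$.
\end{proof}

Thin shear layers along the streamlines reduce the real part of $m$.

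\begin{lemma}\label{L:Re}
Let $\delta>0$ be small, $\rho:=\re m-1$, and assume that $|\im m|\le C\e$. There is a correction such that at each point one of the following holds:
\begin{itemize}
\item[$(i)$] the old pair satisfies $\rho>\delta$, and the new one satisfies $|m-1-\delta|\le C\e$;
\item[$(ii)$] nothing changes near the point, and $\rho\le\delta+2\e$.
\end{itemize}
It changes $\nabla\psi$ and $\nabla^2\varphi$ by at most $C(\|\rho\|_\infty+\e)^{1/2}$.
\end{lemma}

\begin{proof}
Take $\theta=\ov\psi$ and
\begin{gather*}
B:=\chi\Big(\frac{\rho-\delta}\e\Big)\Big(\frac{2(\rho-\delta)_+}{1+\delta}\Big)^{1/2},\qquad\mu:=\frac{1+\rho}{1+B^2/2},\\
a_t:=B\cos t,\qquad b_{tt}:=\mu\big((1+B\cos t)^2-1-B^2/2\big).
\end{gather*}
Then
\[
\frac{w+b_{tt}z^2}{(z+a_tz)^2}=\mu+\frac{i\im m}{(1+B\cos t)^2},
\]
and $0\le\mu-1-\delta\le2\e$ whenever $\rho\ge\delta+\e$. By \eqref{Osc}, $(i)$ holds where $\rho(\ov\bz)\ge\delta+\e$. At all other points $(ii)$ holds.
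\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CE}]
Let $\e_{j+1}:=\e_j^2$ and $\delta_j:=\e_j^{1/3}$. We choose first a large constant $K$ and then a small $\e_0$. We construct pairs $(\psi_j,\varphi_j)$ with $\Lambda_j\le\e_j^{-13}$ such that at each point
\begin{equation}\label{Ind}
m\in[1,1+\delta_j]\qquad\text{or}\qquad|m-1-\delta_j|\le K\e_j.
\end{equation}
To start, take $\chi_0,\chi_1\in C_0^\infty((0,1),[0,1])$ with $\chi_1(1/2)=1$ and $\chi_0=1$ on the support of $\chi_1$. Set
\[
\psi_0:=1-y+\e_0\chi_1(y)\cos x,\qquad\varphi_0=\varphi_0(y),\quad\varphi_0''=1+\delta_0\chi_0.
\]

Given the $j$-th pair, we apply Lemma \ref{L:Im} with $\e=\e_{j+1}$. Afterwards $|\im m|\le C\e_{j+1}$. At each point, either $m\in[1,1+\delta_j]$ or
\[
|m-1-\delta_j|\le C(K\e_j)^{1/2}\le\delta_j/2.
\]
We then apply Lemma \ref{L:Re} with $\e=\e_{j+1}$ and $\delta=\delta_{j+1}$. In case $(i)$ of that lemma, \eqref{Ind} holds for $j+1$, provided $K$ exceeds the constant there, which does not depend on $K$. In case $(ii)$ we have $\rho\le\delta_{j+1}+2\e_{j+1}<\delta_j/2$. So $m$ is real and at least $1$, and \eqref{Ind} holds again. Moreover, by \eqref{Osc},
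\[
\Lambda_{j+1}\le C\Lambda_j\e_{j+1}^{-6}\le\e_{j+1}^{-13}.
\]

The increments of $\nabla\psi_j$ and $\nabla^2\varphi_j$ are bounded by $C\e_j^{1/6}$, so that $\bz$ stays in the fixed ball. Their gradients are bounded by $C\e_j^{-26}$. Their $C^\alpha$-norms are therefore at most $C\e_j^{(1-\alpha)/6-26\alpha}$, which is summable for $\alpha<1/157$. The limit $(\psi,\varphi)$ solves \eqref{Airy}, with $\bu,\Pi\in C^\alpha$ and $\bu$ close to $(-1,0)$.

No correction acts near a point where $m=1$. Hence $\psi=1-y$ and $\Pi=0$ near $y=0$ and $y=1$. After adding the constant $g$ to $\Pi$, we have a solution of \eqref{V} with $\eta\equiv1$.

By \eqref{Osc}, $|\psi-\psi_0|\le C\e_0^4<\e_0$. So $\psi(\cdot,1/2)$ is not constant, and $v\not\equiv0$. If $\psi$ solved \eqref{SF}, its height function would be a solution of \eqref{HF} with a flat surface. It would then be laminar by Lemmas \ref{L:A} and \ref{L:DN}, a contradiction.
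\end{proof}

\end{document}
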